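\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\C}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\eps}{\varepsilon}

\title{Exact conditions for compositional Taylor expansion in cartesian differential categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Walch axiomatized Taylor expansion as a monad, and proved that such expansions correspond bijectively to derivatives when integers are invertible and addition is cancellative. The non-cancellative case was left open. We show that the bijection fails there, even for analytic expansions of a cartesian closed category with countable sums. We then determine, over every commutative semiring and at every order, the exact conditions on hom-modules under which a derivative has at least one, or at most one, expansion. One further naturality axiom, Euler's identity, restores the bijection without any cancellation. In the models of syntactic Taylor expansion, uniqueness holds without this axiom. We also show that a divided power version of the Taylor monad exists in every cartesian differential category.
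\end{abstract}

Automatic differentiation and the differential $\lambda$-calculus \cite{ER03} both assemble the derivative of a program from the derivatives of its parts. Cartesian differential categories \cite{BCS09,GL21} isolate the laws that make this possible. These laws can be packed into the tangent functor $T$, which evaluates a morphism on dual numbers $x+ut$ with $t^2=0$. Indeed, a derivative is the same thing as a functor of this shape for which six simple substitutions are natural \cite{CC14,Walch25}.

Walch \cite{Walch25} carried this description to every order $n\le\omega$. When the positive integers are invertible in the semiring $k$ of scalars, a derivative gives a monad $T_n$ that evaluates morphisms on polynomials modulo $t^{n+1}$. Conversely, call any functor satisfying the same naturality equations a \emph{Taylor expansion}. Its first order part is a derivative, so there is a map
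\[ \Phi:\{\text{order $n$ Taylor expansions}\}\longrightarrow\{\text{derivatives}\}. \]
By \cite[Thm.~6]{Walch25}, $\Phi$ is bijective if, in addition, the sum of morphisms is cancellative. That paper leaves the general case open, and points out that cancellation rules out the models with countable sums.

\textbf{Contribution of the paper:}
We answer this question negatively and find the exact hypotheses. Let $n\ge2$, let $k$ be arbitrary, and let the hom-modules range over a class closed under products and submodules. Theorem~\ref{thm:main} states two equivalences.
\begin{itemize}
\item $\Phi$ is always surjective if and only if the positive integers $m\le n$ act bijectively on these modules.
\item $\Phi$ is always injective if and only if these modules satisfy an explicit cancellation law $(\mathrm C_m)$ for $2\le m\le n$.
\end{itemize}
Over $\mathbb Q_{\ge0}$, $\mathbb R_{\ge0}$ or the Booleans, the second condition is just $p+q=p+p\Rightarrow q=p$, which is strictly weaker than cancellativity. The bijection holds for all categories over $k$ precisely when $k$ is a ring in which the integers up to $n$ are invertible.

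Much survives when these hypotheses fail. If the integers up to $n$ are invertible, then $T_n$ is the only expansion of its derivative for which $t\mapsto t+st$ is natural (Theorem~\ref{thm:euler}). It is also the least one: every other expansion $U$ of that derivative satisfies $Uf+T_nf=2\,Uf$ (Theorem~\ref{thm:least}). With no invertibility at all, there is still a monad of divided power expansions (Theorem~\ref{thm:hurwitz}).

\textbf{Proof methods:}
The axioms of a Taylor expansion generate the substitutions of \emph{monomials} for variables. Applied to $T$, this gives existence with almost no combinatorics. Applied to an arbitrary expansion, it gives one additive equation at each order, and uniqueness depends on solving that equation. It also suggests the counterexamples. Over the Booleans, an additive operator $\varphi$ may be expanded like a Frobenius map,
\[ \varphi(x+ut)=\varphi(x)+\varphi(u)t^2 . \]
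Monomial substitutions respect this rule, and the derivative does not see its last term.

\textbf{Links with the differential $\lambda$-calculus:}
By \cite[Thm.~7]{Walch25}, the models of syntactic Taylor expansion of Manzonetto \cite{Man12} are analytic in the sense of Ehrhard and Walch \cite{EW25}. We prove that in these models the derivative has a unique expansion at each order (Corollary~\ref{cor:taylor}). This covers the weighted relational model \cite{LMMP13} with invertible integers, for which the question was raised. The converse inclusion is false, even with total sums and invertible integers: we build a model whose derivative has infinitely many analytic expansions and violates the Taylor formula (Theorem~\ref{thm:analytic}).

\textbf{Related work:}
Coherent Taylor expansion has recently been extended to partial sums with negative coefficients \cite{TW26} and to monoids of degrees \cite{EW26}. To our knowledge, \cite{Walch25} remains the best result on the map $\Phi$.

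Several of our tools have classical sources. Our obstruction at order two is the existence of \emph{unbalanced} quadratic pairs over semirings, studied by Izhakian, Knebusch and Rowen \cite{IKR16}. Our additional axiom amounts to the iterativity of Hasse--Schmidt derivations \cite[\S27]{Mat86}. Reading tangent structure as algebra substitutions follows Leung \cite{Leung17}, and jets are described as the symmetric part of an iterated tangent bundle in \cite{Ber08}. Our divided power monad combines the higher directional derivatives of \cite{HMY06,BJORT18,Walch25} with the product of Hurwitz series \cite{Kei97}. Relational models without the Taylor formula appear in \cite{CES10}, and our last example resembles the coloured exponentials of \cite{GM15}.

\textbf{Outline of the paper:}
Section~\ref{sec:defs} recalls the definitions, and Section~\ref{sec:coeff} extracts the coefficients of an expansion. Section~\ref{sec:hurwitz} constructs the divided power monad and deduces $T_n$ from it. Section~\ref{sec:euler} characterizes $T_n$ without cancellation. Section~\ref{sec:exact} proves the main theorem. Section~\ref{sec:sums} treats countable sums.

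\section{Derivatives and Taylor expansions}\label{sec:defs}

Throughout, $k$ is a commutative semiring and \emph{module} means $k$-semimodule. The category $\C$ is cartesian left $k$-additive: it has finite products, its hom-sets are modules, precomposition is $k$-linear, and so is postcomposition with a projection.

The order $n$ is a positive integer or $\omega$. In an inequality $m\le n$, the letter $m$ always denotes an integer. We put $S_nX=\prod_{0\le j\le n}X$ and let $S_ng$ act by $g$ on each factor. When $n=\omega$ we assume that these powers exist, and their projections count as projections in all our definitions.

An \emph{element} of $X$ is a morphism $x:Z\to X$, and $f(x)$ means $f\circ x$. A \emph{matrix map} is a morphism built from identities and projections by composition, tupling, finite sums and scalar multiples.

\begin{definition}[\cite{BCS09,GL21}]
A \emph{derivative} assigns to each $f:X\to Y$ a morphism $df:X\times X\to Y$, such that $df(x,u)$ is $k$-linear in $f$ and in $u$, $dg(x,u)=g(u)$ for identities and projections $g$, and
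\begin{align*}
d(g\circ f)(x,u)&=dg(f(x),df(x,u)),\\
ddf(x,0,0,u)&=df(x,u),\\
ddf(x,u,v,w)&=ddf(x,v,u,w).
\end{align*}
The higher derivatives are $f^{(0)}=f$ and
\[ f^{(a+1)}(x;\vec u,v)=d(f^{(a)})\big((x,\vec u),(v,\vec 0)\big). \]
\end{definition}

We write the elements of $S_n^aX$ as polynomials in $t_1,\dots,t_a$ modulo $t_i^{n+1}=0$, whose coefficients are elements of $X$. For $n=\omega$ they are power series. The variable $t_a$ indexes the outermost $S_n$. The six \emph{structural substitutions} are the following matrix maps, where $r\in k$:
\begin{align*}
\pi_0&:S_n\to\mathrm{Id}, && t\mapsto0,\\
\iota&:\mathrm{Id}\to S_n, && \text{the inclusion of constants},\\
\theta&:S_n^2\to S_n, && s\mapsto t,\ t\mapsto t,\\
h_r&:S_n\to S_n, && t\mapsto rt,\\
c&:S_n^2\to S_n^2, && s\mapsto t,\ t\mapsto s,\\
l&:S_n\to S_n^2, && t\mapsto st.
\end{align*}

\begin{definition}[{\cite[Def.~8]{Walch25}}]\label{def:exp}
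An \emph{order $n$ Taylor expansion} is a functor $U:\C\to\C$ with $UX=S_nX$ such that
\begin{enumerate}
\item $Ug=S_ng$ when $g$ is a projection, a sum map $X\times X\to X$, or a homothety $r\cdot\mathrm{id}$;
\item the structural substitutions are natural transformations between $\mathrm{Id}$, $U$ and $U^2$.
\end{enumerate}
\end{definition}

This definition makes sense over any $k$. So does the following result.

\begin{theorem}[{\cite[Thm.~1]{Walch25}}]\label{thm:order1}
The formula $Tf(x+ut)=f(x)+df(x,u)t$ defines a bijection between derivatives and order $1$ Taylor expansions.
\end{theorem}

\section{The coefficients of an expansion}\label{sec:coeff}

Fix an order $n$ Taylor expansion $U$. Since the maps $U\pi_i=S_n\pi_i$ are jointly monic, $U$ commutes with tupling. It follows that $f\mapsto Uf$ is $k$-linear, and that $Ug=S_ng$ for every matrix map $g$. For an element $x$ of $S_n^aX$, we write $f[x]=U^af\circ x$.

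A substitution $S_n^a\to S_n^b$ is \emph{monomial} if it sends each variable to $0$ or to some $rt^w$, with $r\in k$ and $0\ne w\in\N^b$.

\begin{lemma}\label{lem:mono}
Every monomial substitution $\sigma$ is natural, that is, $f[\sigma x]=\sigma f[x]$.
\end{lemma}

\begin{proof}
If a substitution $\sigma$ is natural, then so are $\sigma U$ and $U\sigma=S_n\sigma$. These are the same substitution with one more variable left untouched. We may thus apply the structural substitutions to any of the variables, using $c$ to reorder them. A monomial substitution is a composite of such steps: delete variables by $\pi_0$, scale them by $h_r$, split each into a product of fresh variables by $l$, identify variables by $\theta$, and add the unused ones by $\iota$.
\end{proof}

The \emph{coefficients} $f_\alpha:X\times X^a\to Y$ of $f:X\to Y$ are defined, for $\alpha\in\N^a$ with entries at most $n$, by
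\[ f[x+u_1t_1+\dots+u_at_a]=\sum_\alpha f_\alpha(x;u_1,\dots,u_a)\,t^\alpha . \]
For $a=1$ this defines $f_m(x;u)$. We write $|\alpha|=\sum_i\alpha_i$.

\begin{lemma}\label{lem:coeff}
Let $m\le n$.
\begin{enumerate}
\item If $\alpha_i=0$, then $f_\alpha$ is the coefficient obtained by deleting $\alpha_i$ and $u_i$. In particular $f_0(x;u)=f(x)$.
\item $f_{\alpha,m}(x;\vec u,v)=(f_\alpha)_m\big((x,\vec u);(v,\vec0)\big)$.
\item The coefficient of $t^m$ in $f[\sum_jx_jt^j]$ is
\[ \sum_{\alpha_1+2\alpha_2+\dots+m\alpha_m=m}f_\alpha(x_0;x_1,\dots,x_m). \]
\item $f_m(x;\sum_ir_iu_i)=\sum_{|\alpha|=m}r^\alpha f_\alpha(x;\vec u)$ for $r_i\in k$.
\end{enumerate}
In particular, the operators $f\mapsto f_m$ determine $U$.
\end{lemma}

\begin{proof}
Items (1) and (4) are Lemma~\ref{lem:mono} for $t_i\mapsto0$ and for $t_i\mapsto r_it$. For (2), write $f_\alpha=\pi_\alpha\circ U^af\circ e$, where $e$ is the matrix map $(x,\vec u)\mapsto x+\sum u_it_i$. Then $Uf_\alpha=S_n\pi_\alpha\circ U^{a+1}f\circ S_ne$. Evaluate this at $(x,\vec u)+(v,\vec0)t_{a+1}$.

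For (3), write $\sum_jx_jt^j$ as the image of
\[ z=x_0+x_1t_1+\dots+x_mt_m+s\,y(t) \]
under $t_j\mapsto t^j$, $s\mapsto t^{m+1}$, $t\mapsto t$. Only the terms of $f[z]$ free of $s$ contribute to $t^m$. By naturality of $s\mapsto0$, they form $f[x_0+\sum x_jt_j]$.
\end{proof}

\begin{proposition}
The operator $\Phi(U):f\mapsto f_1$ is a derivative, and $f_{1,\dots,1}=f^{(a)}$ for the index of length $a$.
\end{proposition}

\begin{proof}
Put $Tf(x+ut)=f(x)+f_1(x;u)t$. By Lemma~\ref{lem:coeff}(3), the truncation $\tau:S_n\to S_1$ satisfies $\tau\circ Uf=Tf\circ\tau$. Truncation in one or two variables is a split epic matrix map that commutes with the structural substitutions. Hence $T$ inherits from $U$ all the conditions of Definition~\ref{def:exp}, and Theorem~\ref{thm:order1} applies. The last claim is Lemma~\ref{lem:coeff}(2).
\end{proof}

We say that $U$ is an expansion \emph{of} the derivative $\Phi(U)$. For $m\ge2$ and $r_1,r_2\in k$, split $(r_1+r_2)^m=\nu+\mu$ with
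\begin{equation}\label{eq:numu}
\nu=r_1^m+r_2^m,\qquad \mu=\sum_{0<i<m}\binom mi r_1^ir_2^{m-i}.
\end{equation}
Computing $f_m(x;(r_1+r_2)u)$ by Lemma~\ref{lem:coeff}(4), once with one summand and once with two, shows that $p=f_m(x;u)$ satisfies
\begin{equation}\label{eq:star}
\nu p+\mu p=\nu p+\sum_{0<i<m}r_1^ir_2^{m-i}f_{i,m-i}(x;u,u).
\end{equation}
By Lemma~\ref{lem:coeff}(2), the last sum only involves the operators of order less than $m$. The case $r_1=r_2=1$ of this equation drives the proof of \cite[Thm.~6]{Walch25}.

\section{The Hurwitz monad}\label{sec:hurwitz}

Let $d$ be a derivative, with tangent functor $T$. We make no assumption on $k$. For finite $N$, let $e_j$ be the $j$-th elementary symmetric polynomial in the $N$ square-zero variables of $S_1^N$, and define
\[ \beta_N:S_NX\to S_1^NX,\qquad (x_j)_j\mapsto\textstyle\sum_jx_je_j . \]
This matrix map is split monic, and an element factors through it exactly when it is invariant under permutations of the variables. By Lemma~\ref{lem:mono} for $T$, the morphism $T^Nf$ preserves invariant elements. So there is a unique $H_Nf$ with
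\begin{equation}\label{eq:H}
\beta_N\circ H_Nf=T^Nf\circ\beta_N .
\end{equation}
Uniqueness makes $H_N$ a functor that acts as $S_N$ on matrix maps, and $H_1=T$. Setting variables to $0$ shows that the truncations $\tau:H_N\Rightarrow H_n$ are natural for $n\le N$. We define $H_\omega f$ by $\tau\circ H_\omega f=H_nf\circ\tau$ for all finite $n$.

When working with $H_n$, we write elements as $\sum x_jt^{[j]}$ and think of $t^{[j]}$ as $t^j/j!$. Define matrix maps by
\begin{align*}
\bar\theta(x\,s^{[i]}t^{[j]})&=\tbinom{i+j}{i}\,x\,t^{[i+j]},\\
\bar l(x\,t^{[j]})&=j!\,x\,s^{[j]}t^{[j]},\\
\bar\rho(x\,t^{[j]})&=\textstyle\sum_{i\le j}\frac{j!}{(j-i)!}\,x\,s^{[i]}t^{[j]} .
\end{align*}
All these coefficients are integers. For $\sigma$ among $\pi_0,\iota,h_r,c$, put $\bar\sigma=\sigma$.

\begin{theorem}\label{thm:hurwitz}
For every derivative, over every $k$, and for every $n\le\omega$, the maps $\pi_0,\iota,\bar\theta,h_r,c,\bar l,\bar\rho$ are natural for $H_n$. In particular, $(H_n,\iota,\bar\theta)$ is a monad.
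\end{theorem}

\begin{proof}
Let $n$ be finite, and let $\bar\sigma:S_n^a\to S_n^b$ be one of these maps. An exponent $*a$ denotes the $a$-fold horizontal composite, which applies a map in each of $a$ variables. We find $N\ge n$ and a monomial substitution $\tilde\sigma:S_1^{aN}\to S_1^{bn}$ with
\begin{equation}\label{eq:lifting}
\tilde\sigma\circ\beta_N^{*a}=\beta_n^{*b}\circ\bar\sigma\circ\tau^{*a}.
\end{equation}
This suffices. Indeed $\tilde\sigma$ is natural for $T$ by Lemma~\ref{lem:mono}, $\beta_n^{*b}$ is natural and monic, and $\tau^{*a}$ is natural and epic.

For $\pi_0,\iota,h_r,c$, take $N=n$ and let $\tilde\sigma$ delete, insert, scale or exchange whole blocks of variables. For the other maps, let $\eps_1,\dots,\eps_n$ and $\eta_1,\dots,\eta_n$ be the blocks that correspond to $s$ and $t$.
\begin{itemize}
\item For $\bar\theta$, take $N=n$ and identify $\eps_i$ with $\eta_i$. Then \eqref{eq:lifting} is the identity $e_i(\eta)e_j(\eta)=\binom{i+j}{i}e_{i+j}(\eta)$.
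\item For $\bar l$, take $N=n^2$ and send the variables to the products $\eps_i\eta_{i'}$. Then $e_j$ goes to $j!\,e_j(\eps)e_j(\eta)$, since there are $j!$ bijections between two sets of size $j$.
\item For $\bar\rho$, take $N=n+n^2$ and send the variables to the $\eta_{i'}$ and the $\eps_i\eta_{i'}$. Then $e_j$ goes to $\sum_{i\le j}\frac{j!}{(j-i)!}e_i(\eps)e_j(\eta)$, by counting injections from a set of size $i$ into a set of size $j$.
\end{itemize}
In the last two cases, $e_j$ goes to $0$ for $j>n$, as required.

The case $n=\omega$ follows, because the truncations are jointly monic and commute with each $\bar\sigma$. The monad laws are the unit and associativity laws of the product $t^{[i]}t^{[j]}=\binom{i+j}it^{[i+j]}$.
\end{proof}

\begin{remark}
For finite $n$, the functor $H_n$ is the one that \cite[Sec.~IV]{Walch25} builds from higher directional derivatives. It is observed there that $\theta$ is not natural for it. The binomial weights of $\bar\theta$ repair this.
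\end{remark}

\begin{definition}
A module is \emph{$n$-divisible} if multiplication by $m$ is bijective on it for all $1\le m\le n$. We say that $\C$ is $n$-divisible if its hom-modules are. The \emph{Euler substitution} $\rho:S_n\to S_n^2$ is $t\mapsto t+st$.
\end{definition}

\begin{cor}\label{cor:exist}
If $\C$ is $n$-divisible, then every derivative has an order $n$ expansion $T_n$ for which $\rho$ is natural.
\end{cor}

\begin{proof}
The matrix map $\gamma:xt^j\mapsto j!\,xt^{[j]}$ is bijective on elements, so it is invertible. Put $T_nf=\gamma^{-1}\circ H_nf\circ\gamma$. This functor acts as $S_n$ on matrix maps, and $\gamma:T_n\Rightarrow H_n$ is a natural isomorphism. For $\sigma$ structural or equal to $\rho$, the defining formulas give $\gamma^{*b}\circ\sigma=\bar\sigma\circ\gamma^{*a}$. So $\sigma$ is natural for $T_n$. Finally $\Phi(T_n)=d$, since $H_1=T$ and $\gamma$ is the identity in degrees $0$ and $1$.
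\end{proof}

\section{An axiomatization without cancellation}\label{sec:euler}

In this section $\C$ is $n$-divisible and $n\ge2$.

\subsection{The Euler axiom}

\begin{theorem}\label{thm:euler}
For an order $n$ expansion $U$ of $d$, the following are equivalent.
\begin{enumerate}
\item $U=T_n$.
\item $\rho:U\Rightarrow U^2$ is natural.
\item $f_{m-1,1}(x;u,u)=m\,f_m(x;u)$ for all $f$ and $1\le m\le n$.
\item $m!\,f_m(x;u)=f^{(m)}(x;u,\dots,u)$ for all $f$ and $m\le n$.
\end{enumerate}
Thus $\Phi$ is a bijection from the expansions for which $\rho$ is natural to the derivatives.
\end{theorem}

\begin{proof}
Corollary~\ref{cor:exist} gives $(1)\Rightarrow(2)$. Assume (2). Then
\[ f[x+ut+ust]=\textstyle\sum_mf_m(x;u)(1+s)^mt^m . \]
By Lemma~\ref{lem:mono}, the left side is also the image of $f[x+ut_1+ut_2]$ under $t_1\mapsto t$, $t_2\mapsto st$. Comparing the coefficients of $s^jt^m$ gives
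\begin{equation}\label{eq:iter}
f_{m-j,j}(x;u,u)=\tbinom mj f_m(x;u),
\end{equation}
and (3) is the case $j=1$.

Assume (3), and suppose that (4) holds for $m-1$. Differentiate that equation with respect to $x$, in the direction $u$. By Lemma~\ref{lem:coeff}(2), this gives $(m-1)!\,f_{m-1,1}(x;u,u)=f^{(m)}(x;u,\dots,u)$. With (3), we get (4) for $m$.

Finally, assume (4). We have just shown that $T_n$ also satisfies (4). By divisibility, $U$ and $T_n$ have the same operators $f\mapsto f_m$, so they are equal by Lemma~\ref{lem:coeff}.
\end{proof}

Condition (3) is Euler's identity for the homogeneous map $u\mapsto f_m(x;u)$. The implication $(4)\Rightarrow(1)$ is proved in \cite[Sec.~VI]{Walch25} when all positive integers are invertible in $k$. In that case it also shows that our $T_n$ is the functor of that paper.

\subsection{The least expansion}

Write $q\preceq p$ when $p+q=2p$. The first item below is a standard argument on separative semigroups \cite[\S4.3]{CP61}.

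\begin{lemma}\label{lem:half}
Let $m\ge2$, and let $p,q,y,z$ lie in an $m$-divisible module.
\begin{enumerate}
\item If $Np+y=Np+z$ for some $N\in\N$, then $p+y=p+z$.
\item The relation $\preceq$ is a partial order, compatible with sums.
\item If $p+\mu q=p+\mu p$ for the integers $\mu$ given by \eqref{eq:numu} with $r_1\in\N$ and $r_2=1$, then $q\preceq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $2p'+y=2p'+z$, then $2(p'+y)=2p'+y+z=2(p'+z)$, so $p'+y=p'+z$. Increase $N$ to a power of two and apply this repeatedly.

(2) Reflexivity and compatibility with sums are immediate, and antisymmetry follows by halving. If $y\preceq q\preceq p$, then $2p+y=p+q+y=p+2q=3p$. So $y\preceq p$ by (1).

(3) Let $I=\{j\in\N: p+jq=p+jp\}$. This set is closed under sums. If $j$ and $j+j'$ lie in $I$, then $(1+j)p+j'q=(1+j)p+j'p$, so $j'\in I$ by (1). Hence $I$ contains every non-negative integer that is a $\mathbb Z$-linear combination of its elements.

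As a function of $r_1$, the integer $\mu$ is a polynomial of degree $m-1$ with leading coefficient $m$. Its finite difference of order $m-1$ is $m!$, so $m!\in I$. Therefore $m!(p+q)=m!(2p)$, and we divide by $m!$.
\end{proof}

\begin{theorem}\label{thm:least}
If $U$ is an order $n$ expansion of $d$, then $Uf+T_nf=2\,Uf$ for all $f$. Thus $T_n$ is the least expansion of $d$ for the pointwise order $\preceq$.
\end{theorem}

\begin{proof}
Write $f^\circ_\alpha$ for the coefficients of $T_n$. Additive operations preserve $\preceq$, and both precomposition and the operators $f\mapsto f^\circ_j$ are additive. Suppose that $g^\circ_j\preceq g_j$ for all $g$ and all $j<m$. Lemma~\ref{lem:coeff}(2) and transitivity then give $f^\circ_\alpha\preceq f_\alpha$ whenever the entries of $\alpha$ are less than $m$. By Lemma~\ref{lem:coeff}(3), it therefore suffices to prove $f^\circ_m\preceq f_m$ by induction on $m$.

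For $m\le1$ we have equality. Let $m\ge2$, $p=f_m(x;u)$ and $q=f^\circ_m(x;u)$. For $0<i<m$, equation \eqref{eq:iter} for $T_n$ and the induction hypothesis give
\[ \tbinom mi q=f^\circ_{i,m-i}(x;u,u)\preceq f_{i,m-i}(x;u,u). \]
So \eqref{eq:star} yields $\nu p+\mu q\preceq\nu p+\mu p$, that is,
\[ (2\nu+\mu)p+\mu q=(2\nu+\mu)p+\mu p . \]
Take $r_1\in\N$ and $r_2=1$. Items (1) and (3) of Lemma~\ref{lem:half} give $q\preceq p$.
\end{proof}

\section{The exact hypotheses}\label{sec:exact}

We return to arbitrary $k$ and $\C$.

\begin{definition}
Let $m\ge2$, and let $\nu,\mu$ be as in \eqref{eq:numu}. A module \emph{satisfies $(\mathrm C_m)$} if, for all its elements $p$ and $q$,
\[ \big(\forall r_1,r_2\in k:\ \nu p+\mu q=\nu p+\mu p\big)\ \Longrightarrow\ q=p . \]
\end{definition}

Let $\M$ be a class of modules closed under isomorphisms, submodules and products. An \emph{$\M$-category} is a cartesian left $k$-additive category whose hom-modules lie in $\M$. The modules satisfying any given set of equations, or of implications between equations, form such a class. The cancellative modules are an example.

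\begin{theorem}\label{thm:main}
Let $k$ be any commutative semiring, and let $2\le n\le\omega$.
\begin{enumerate}
\item In every $\M$-category every derivative has at least one order $n$ expansion if and only if all modules in $\M$ are $n$-divisible.
\item In every $\M$-category every derivative has at most one order $n$ expansion if and only if all modules in $\M$ satisfy $(\mathrm C_m)$ for $2\le m\le n$.
\end{enumerate}
\end{theorem}

Sufficiency in (1) is Corollary~\ref{cor:exist}. The three other implications are Propositions~\ref{prop:unique}, \ref{prop:two} and \ref{prop:none}.

\subsection{Uniqueness}

\begin{proposition}\label{prop:unique}
If the hom-modules of $\C$ satisfy $(\mathrm C_m)$ for $2\le m\le n$, then $\Phi$ is injective.
\end{proposition}

\begin{proof}
Let $U$ and $U'$ have the same derivative. Assume that their operators of order less than $m$ agree, where $2\le m\le n$, and put $p=f_m(x;u)$ and $p'=f'_m(x;u)$. For each $r_1,r_2$, equation \eqref{eq:star} gives a single element $y$ with
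\[ \nu p+\mu p=\nu p+y,\qquad \nu p'+\mu p'=\nu p'+y . \]
With $P=p+p'$, it follows that $\nu P+\mu p=\nu P+y=\nu P+\mu p'$. Adding $\mu p'$, we get
\[ \nu P+\mu P=\nu P+\mu(2p') . \]
So $P=2p'$ by $(\mathrm C_m)$, and $P=2p$ by symmetry.

Then $3p=p+2p'=P+p'=3p'$. Together with $2p=2p'$, this gives $jp=jp'$ for every integer $j\ge2$. The binomial coefficients in $\mu$ are all at least $2$, so $\mu p=\mu p'$. Hence $\nu p+\mu p'=\nu p+\mu p$, and a second use of $(\mathrm C_m)$ gives $p'=p$. We conclude by induction and Lemma~\ref{lem:coeff}.
\end{proof}

\subsection{Algebraic models}

All our counterexamples come from one construction. Let $\V$ be a class of modules equipped with a set of further operations, of at most countable arity. Assume that $\V$ is closed under isomorphisms, subalgebras and products, so that it has free algebras $F(X)$.

The category $\C_\V$ has the countable sets as objects. A morphism $X\to Y$ is a family of functions $f^R:R^X\to R^Y$, natural in $R\in\V$. By the Yoneda lemma, $\C_\V(X,Y)\cong F(X)^Y$. This category is cartesian left $k$-additive, and countable disjoint unions are products in it. Each operation of $\V$ is a morphism of $\C_\V$.

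A \emph{lift of order $n$} is a functor $W:\V\to\V$ with two properties. On underlying modules, it is $R\mapsto R[t]/(t^{n+1})$, or $R\mapsto R[[t]]$ if $n=\omega$. Moreover, the structural substitutions are homomorphisms between $R$, $WR$ and $WWR$.

\begin{lemma}\label{lem:model}
A lift $W$ defines a Taylor expansion of $\C_\V$ by $(Uf)^R=f^{WR}$, where $(WR)^X$ is identified with $R^{S_nX}$.
\end{lemma}

\begin{proof}
Functoriality is immediate. Condition (1) of Definition~\ref{def:exp} holds because the module operations of $WR$ are coefficientwise. Next, $(U^2f)^R=f^{WWR}$ up to the exchange of the two variables, an exchange that does not alter $\theta$, $c$ or $l$. So condition (2) is the naturality of $f$ with respect to the structural homomorphisms.
\end{proof}

\subsection{Necessity}

Given $M\in\M$, let $K\subseteq M^M$ be the set of homotheties of $M$. It is a commutative semiring, a quotient of $k$, and it lies in $\M$ as a module.

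\begin{proposition}\label{prop:two}
If some $M\in\M$ fails $(\mathrm C_m)$, with $2\le m\le n$, then some $\M$-category has two order $n$ expansions with the same derivative.
\end{proposition}

\begin{proof}
Let $b:R^m\to R$ be symmetric and $k$-multilinear. Call $Q:R\to R$ a \emph{form over $b$} if $Q(rx)=r^mQ(x)$ for $r\in k$ and
\begin{equation}\label{eq:form}
Q(x+y)=Q(x)+Q(y)+\textstyle\sum_z b(z),
\end{equation}
where $z$ ranges over the non-constant words of length $m$ in the letters $x,y$. The diagonal $\Delta(x)=b(x,\dots,x)$ is a form over $b$. By induction, every form satisfies
\begin{equation}\label{eq:form2}
Q\big(\textstyle\sum_iy_i\big)=\sum_iQ(y_i)+\sum_{\mathbf i}b(y_{i_1},\dots,y_{i_m})
\end{equation}
for finite sums, where $\mathbf i$ ranges over the non-constant $m$-tuples of indices. Let $\V$ consist of the triples $(R,b,Q)$ with $R\in\M$ and $Q$ a form over $b$. Then $\C_\V$ is an $\M$-category.

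We define two lifts, one for each choice of $Q_+\in\{Q,\Delta\}$. Extend $b$ to $WR$ multilinearly in $t$, and put
\begin{multline}\label{eq:lift}
Q\big(\textstyle\sum_ix_it^i\big)=Q(x_0)+\sum_{i\ge1}Q_+(x_i)t^{mi}\\
+\textstyle\sum_{\mathbf i}b(x_{i_1},\dots,x_{i_m})t^{i_1+\dots+i_m},
\end{multline}
again with $\mathbf i$ non-constant. This map is homogeneous of degree $m$. To check \eqref{eq:form} on $WR$, expand both sides. Each consists of the same terms in $Q$ and $Q_+$, plus one term in $b$ for every pair $(\mathbf i,z)$ whose members are not both constant. So $WR\in\V$, and $W$ is a functor.

The structural substitutions preserve $b$. By \eqref{eq:form2}, they preserve $Q$ as soon as they do so on monomials. This also holds for $n=\omega$, since each output coefficient depends on finitely many input coefficients. In both $WR$ and $WWR$, the operation $Q$ is unchanged on constants, and
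\[ Q(xt^w)=Q_+(x)t^{mw}\qquad(w\ne0). \]
A structural substitution sends such a $t^w$ to $0$ or to some $rt^{w'}$ with $w'\ne0$. Since $Q_+(rx)=r^mQ_+(x)$, it commutes with $Q$ on $xt^w$. Both choices are therefore lifts, and Lemma~\ref{lem:model} gives two expansions.

As $m\ge2$, formula \eqref{eq:lift} does not involve $Q_+$ modulo $t^2$. So both versions of $WR$ map by truncation onto the same algebra $R[t]/(t^2)$ of $\V$, and the two expansions have the same derivative. On the other hand, for the morphism $Q$, the coefficient $Q_m(0;u)$ equals $Q_+(u)$.

It remains to find an algebra in which $Q\ne\Delta$. Let $p\ne q$ witness the failure of $(\mathrm C_m)$ in $M$. On $R=K\times M$, put
\begin{align*}
b\big((r_1,y_1),\dots,(r_m,y_m)\big)&=(0,r_1\cdots r_m\,q),\\
Q(r,y)&=(0,r^mp).
\end{align*}
Equation \eqref{eq:form} reads $\nu p+\mu p=\nu p+\mu q$, which holds by assumption. At $(1,0)$, the maps $Q$ and $\Delta$ take the values $(0,p)$ and $(0,q)$.
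\end{proof}

\begin{proposition}\label{prop:none}
If some $M\in\M$ is not $n$-divisible, then some $\M$-category has a derivative with no order $n$ expansion.
\end{proposition}

\begin{proof}
Choose $m\le n$ that does not act bijectively on $M$. Then $m$ is not invertible in $K$. Let $\V$ consist of the commutative $K$-algebras with a unary operation $E$, subject to no law. The free algebra $F(X)$ is the polynomial algebra over $K$ on the elements of $X$ and on one symbol $E(v)$ for each $v\in F(X)$. It is a free $K$-module, so it embeds in a power of $K$, and $\C_\V$ is an $\M$-category.

Put $E(x+ut)=E(x)(1+ut)$ on $R[t]/(t^2)$. Iterating gives
\[ E(x+us+vt+wst)=E(x)\big(1+us+vt+(w+uv)st\big). \]
These two formulas show that the structural substitutions preserve $E$. So we have a lift of order $1$, and hence a derivative. It satisfies $E^{(m)}(x;\vec u)=E(x)u_1\cdots u_m$.

Suppose that it has an order $n$ expansion. By Lemma~\ref{lem:coeff}(4), the following holds in $F(\{x,u_1,\dots,u_m\})$:
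\[ E_m(x;u_1+\dots+u_m)=E(x)u_1\cdots u_m+\textstyle\sum_\alpha E_\alpha(x;\vec u), \]
where $|\alpha|=m$ and $\alpha\ne(1,\dots,1)$. Each such $\alpha$ has a zero entry, so $E_\alpha$ omits one of the $u_i$. The monomial $E(x)u_1\cdots u_m$ thus has coefficient $1$ on the right.

The left side is the image of $E_m\in F(\{x,u\})$ under the homomorphism given by $x\mapsto x$ and $u\mapsto\sum u_i$. This homomorphism sends each symbol $E(v)$ to another such symbol. In the image of a monomial, the coefficient of $E(x)u_1\cdots u_m$ is therefore $0$ or $m!$. Hence $1\in m!K$, a contradiction.
\end{proof}

\subsection{Consequences}

In both corollaries, $2\le n\le\omega$. We write $\B$ for the Boolean semiring, and $r\le r'$ when $r$ is a summand of $r'$ in $k$.

\begin{cor}\label{cor:ring}
The map $\Phi$ is bijective for every cartesian left $k$-additive category if and only if $k$ is a ring in which every positive integer $m\le n$ is invertible.
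\end{cor}

\begin{proof}
For such a ring, apply Corollary~\ref{cor:exist} and Theorem~\ref{thm:least}. Conversely, Theorem~\ref{thm:main}(1) forces the integers $m\le n$ to be invertible.

Suppose that $k$ is not a ring. We recall the well-known construction of a morphism $k\to\B$. The elements $r\le0$ form a proper downward closed ideal. Let $P$ be maximal among such ideals. If $r,r'\notin P$, then $1\le y+vr$ and $1\le y'+v'r'$ for some $y,y'\in P$ and $v,v'\in k$. Multiplying these shows that $rr'\notin P$. So the indicator function of $k\setminus P$ is a semiring morphism $k\to\B$.

The resulting module $\B$ fails $(\mathrm C_2)$, with $p=1$ and $q=0$. By Theorem~\ref{thm:main}(2), $\Phi$ is not always injective.
\end{proof}

\begin{cor}
Let all modules in $\M$ be $n$-divisible. If they satisfy
\begin{equation}\label{eq:weak}
p+q=p+p\ \Longrightarrow\ q=p,
\end{equation}
then $\Phi$ is bijective for every $\M$-category. The converse holds when any two elements of $k$ are comparable for $\le$.
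\end{cor}

\begin{proof}
The first claim follows from Corollary~\ref{cor:exist} and Theorem~\ref{thm:least}. For the converse, it suffices by Theorem~\ref{thm:main}(2) to deduce \eqref{eq:weak} from $(\mathrm C_2)$. Let $p+q=2p$. By comparability, $\mu=2r_1r_2\le2\nu$, say $\mu+v=2\nu$. Adding $vp$ to $\mu p+\mu q=\mu p+\mu p$ gives $2\nu p+\mu q=2\nu p+\mu p$. By Lemma~\ref{lem:half}(1), $\nu p+\mu q=\nu p+\mu p$. So $q=p$.
\end{proof}

\begin{example}
Law \eqref{eq:weak} is strictly weaker than cancellativity. In $\mathbb Q_{\ge0}^3$, identify $(x,y,z)$ with $(x',y',z)$ when $z>0$ and $x+y=x'+y'$. The quotient is not cancellative, as $(1,0,0)$ and $(0,1,0)$ become equal after adding $(0,0,1)$. It satisfies \eqref{eq:weak}, because $p+q=2p$ forces $p$ and $q$ to have the same third coordinate, and the remaining coordinates then cancel.
\end{example}

\section{Models with countable sums}\label{sec:sums}

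A nonzero module with countable sums contains an element $p\ne0$ with $p+p=p$, so it fails \eqref{eq:weak}. Uniqueness can still hold in such models, for a reason that involves the derivative itself.

\subsection{Separated categories}

\begin{definition}
A derivative is \emph{separated} if two parallel morphisms $f,g$ are equal whenever $f^{(j)}(0;\vec u)=g^{(j)}(0;\vec u)$ for all $j\ge0$ and all $\vec u$.
\end{definition}

This holds whenever morphisms are determined by their Taylor monomials, which is the condition studied by Lemay \cite{Lemay24}.

\begin{theorem}\label{thm:sep}
Over any $k$, a separated derivative has at most one expansion of each order.
\end{theorem}

\begin{proof}
Let $U$ be an expansion of $d$, and let $g=f_m:X\times X\to Y$. We show that the higher derivatives of $g$ at $0$ depend only on $d$ and $f$. The element $g^{(j)}(0;(x_1,u_1),\dots,(x_j,u_j))$ is the coefficient of $s_1\cdots s_j$ in $g[\sum_i(x_i,u_i)s_i]$. Since $g$ is $Uf$ composed with matrix maps on both sides, this is the coefficient of $s_1\cdots s_jt^m$ in
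\[ f\big[\textstyle\sum_ix_is_i+\sum_iu_is_it\big]. \]
The latter is the image of $f[\sum x_it_i+\sum u_it'_i]$ under $t_i\mapsto s_i$, $t_i'\mapsto s_it$. The monomials that contribute contain exactly one of $t_i$ and $t'_i$ for each $i$, to the first power. So the coefficient is
\[ \sum_{I\subseteq\{1,\dots,j\},\ |I|=m}f^{(j)}(0;z_1^I,\dots,z_j^I), \]
where $z_i^I=u_i$ for $i\in I$, and $z_i^I=x_i$ otherwise. By separation, $d$ determines $f_m$. By Lemma~\ref{lem:coeff}, it determines $U$.
\end{proof}

Suppose now that $k$ and the hom-modules have countable sums, compatible with the cartesian left additive structure and with $d$. Suppose also that all positive integers are invertible in $k$. Following \cite[Sec.~VII]{Walch25}, the category is \emph{Taylor} if
\[ f(x+u)=\textstyle\sum_{j\ge0}\frac1{j!}f^{(j)}(x;u,\dots,u) \]
for all $f,x,u$. An order $\omega$ expansion $U$ is \emph{analytic} if the sum $\sum_j\pi_j:U\Rightarrow\mathrm{Id}$ is natural. Theorem~7 of \cite{Walch25} states that the category is Taylor if and only if $T_\omega$ is analytic.

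\begin{cor}\label{cor:taylor}
In a Taylor category, $T_n$ is the only order $n$ expansion of $d$, for every $n\le\omega$. Moreover, if $d$ has an analytic expansion $U$, then the category is Taylor if and only if $\rho$ is natural for $U$.
\end{cor}

\begin{proof}
The Taylor formula at $x=0$ shows that $d$ is separated, so the first claim follows from Theorem~\ref{thm:sep}. In particular, if the category is Taylor then $U=T_\omega$, and $\rho$ is natural. Conversely, if $\rho$ is natural then $U=T_\omega$ by Theorem~\ref{thm:euler}. So $T_\omega$ is analytic, and the category is Taylor.
\end{proof}

This applies to the models of \cite{Man12} with invertible integers, and in particular to the weighted relational model over $\B$ or $[0,\infty]$ with its usual derivative.

\subsection{Analytic expansions beyond the Taylor formula}

Every positive integer equals $1$ in $\B$, and so is invertible.

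\begin{theorem}\label{thm:analytic}
There is a cartesian closed differential category over $\B$, with countable sums, that is not Taylor and whose derivative has infinitely many analytic expansions. These expansions preserve countable sums and commute with currying.
\end{theorem}

\begin{proof}
Let $\V$ consist of the commutative idempotent semirings with countable joins over which the product distributes, equipped with an endomorphism $\varphi$ of all this structure. Sums are joins. The free algebra $F(X)$ consists of all the sets of monomials in the variables $\varphi^i(x)$, for $i\in\N$ and $x\in X$. So the morphisms of $\C_\V$ are families of Boolean power series in these variables.

For $m\ge2$, let $W_mR$ be the semiring $R[[t]]$, with coefficientwise joins and with
\[ \varphi\big(\textstyle\sum_ix_it^i\big)=\sum_i\varphi(x_i)t^{mi}. \]
On $W_mW_mR$, the map $\varphi$ acts on the coefficients and raises both variables to the power $m$. Since $r^m=r$ in $\B$, it commutes with the structural substitutions. It also commutes with the sum $t\mapsto1$, which is thus a homomorphism $W_mR\to R$. By Lemma~\ref{lem:model}, $W_m$ defines an expansion. This expansion is analytic and preserves countable sums.

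Modulo $t^2$, we have $\varphi(x+ut)=\varphi(x)$ for every $m$. So all these expansions have the same derivative. It is the formal derivative of power series in which the $\varphi^i(x)$ with $i\ge1$ are treated as constants, and it is compatible with countable sums. The expansions are pairwise distinct, because
\[ \varphi[x+ut]=\varphi(x)+\varphi(u)t^m . \]
The category is not Taylor, since $\varphi\ne0$ while $\varphi(0)=0$ and $d\varphi=0$.

For closure, let $X\Rightarrow Y$ be the set of pairs $(\mathfrak m,y)$, where $\mathfrak m$ is a monomial of $F(X)$ and $y\in Y$. Put $\mathrm{ev}(a,x)_y=\sum_{\mathfrak m}a_{\mathfrak m,y}\,\mathfrak m(x)$. Every $f:Z\times X\to Y$ can be written in exactly one way as
\[ f(z,x)_y=\textstyle\sum_{\mathfrak m}g(z)_{\mathfrak m,y}\,\mathfrak m(x). \]
So the category is closed, $g$ is the currying of $f$, and currying preserves sums.

Evaluate this equation in $W_mR$, with $z$ arbitrary and $x$ constant. As $R\to W_mR$ is a homomorphism, the expansion of $g$ is the currying of the expansion of $f$ in its first argument. The coefficient of $t$ in this identity is the compatibility between derivative and currying required in \cite{BEM10}.
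\end{proof}

\section{Conclusion}

The correspondence between derivatives and Taylor expansions does not extend to all categories. Among hypotheses on hom-modules that pass to products and submodules, Theorem~\ref{thm:main} gives the weakest ones for existence and for uniqueness. Cancellation can be replaced by the Euler axiom or by separation, and division can be avoided by using the Hurwitz monad. For a syntax based on $T_\omega$, Corollary~\ref{cor:taylor} shows that the Euler axiom is exactly what analyticity lacks in order to imply the Taylor formula.

We have not described all the expansions of a given derivative in a given category. In the divisible case we only know that they form a partially ordered set with least element $T_n$. We have also kept sums total. The Euler substitution duplicates coefficients, so it need not exist in the coherent settings of \cite{EW25,TW26}, and it would be useful to find a substitute for it there.

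\begin{thebibliography}{99}

\bibitem{ER03} T.~Ehrhard and L.~Regnier, ``The differential lambda-calculus,'' \emph{Theoret. Comput. Sci.}, vol.~309, 2003.

\bibitem{BCS09} R.~Blute, J.~R.~B.~Cockett and R.~A.~G.~Seely, ``Cartesian differential categories,'' \emph{Theory Appl. Categ.}, vol.~22, 2009.

\bibitem{GL21} R.~Garner and J.-S.~P.~Lemay, ``Cartesian differential categories as skew enriched categories,'' \emph{Appl. Categ. Structures}, vol.~29, 2021.

\bibitem{CC14} J.~R.~B.~Cockett and G.~S.~H.~Cruttwell, ``Differential structure, tangent structure, and SDG,'' \emph{Appl. Categ. Structures}, vol.~22, 2014.

\bibitem{Walch25} A.~Walch, ``Compositional Taylor expansion in cartesian differential categories,'' in \emph{LICS 2025}, pp.~748--760. Numbering follows arXiv:2502.09066.

\bibitem{Man12} G.~Manzonetto, ``What is a categorical model of the differential and the resource $\lambda$-calculi?'' \emph{Math. Structures Comput. Sci.}, vol.~22, 2012.

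\bibitem{EW25} T.~Ehrhard and A.~Walch, ``Coherent Taylor expansion as a bimonad,'' \emph{Math. Structures Comput. Sci.}, 2025. arXiv:2310.01907.

\bibitem{LMMP13} J.~Laird, G.~Manzonetto, G.~McCusker and M.~Pagani, ``Weighted relational models of typed lambda-calculi,'' in \emph{LICS 2013}.

\bibitem{TW26} C.~Tasson and A.~Walch, ``Absolute convergence and Taylor expansion in web based models of Linear Logic,'' arXiv:2603.25215, 2026.

\bibitem{EW26} T.~Ehrhard and A.~Walch, ``Coherent differentiation with a monoid of degrees: derivatives, Taylor expansion, finite differences\dots,'' arXiv:2610.29874, 2026.

\bibitem{IKR16} Z.~Izhakian, M.~Knebusch and L.~Rowen, ``Supertropical quadratic forms I,'' \emph{J. Pure Appl. Algebra}, vol.~220, 2016. arXiv:1309.5729.

\bibitem{Mat86} H.~Matsumura, \emph{Commutative Ring Theory}. Cambridge Univ. Press, 1986.

\bibitem{Leung17} P.~Leung, ``Classifying tangent structures using Weil algebras,'' \emph{Theory Appl. Categ.}, vol.~32, 2017.

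\bibitem{Ber08} W.~Bertram, ``Differential geometry, Lie groups and symmetric spaces over general base fields and rings,'' \emph{Mem. Amer. Math. Soc.}, vol.~192, 2008.

\bibitem{HMY06} H.-N.~Huang, S.~A.~M.~Marcantognini and N.~J.~Young, ``Chain rules for higher derivatives,'' \emph{Math. Intelligencer}, vol.~28, 2006.

\bibitem{BJORT18} K.~Bauer, B.~Johnson, C.~Osborne, E.~Riehl and A.~Tebbe, ``Directional derivatives and higher order chain rules for abelian functor calculus,'' \emph{Topology Appl.}, vol.~235, 2018.

\bibitem{Kei97} W.~F.~Keigher, ``On the ring of Hurwitz series,'' \emph{Comm. Algebra}, vol.~25, 1997.

\bibitem{CES10} A.~Carraro, T.~Ehrhard and A.~Salibra, ``Exponentials with infinite multiplicities,'' in \emph{CSL 2010}.

\bibitem{GM15} C.~Grellois and P.-A.~Melli\`es, ``An infinitary model of linear logic,'' in \emph{FoSSaCS 2015}.

\bibitem{CP61} A.~H.~Clifford and G.~B.~Preston, \emph{The Algebraic Theory of Semigroups}, vol.~I. Amer. Math. Soc., 1961.

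\bibitem{Lemay24} J.-S.~P.~Lemay, ``An ultrametric for cartesian differential categories for Taylor series convergence,'' in \emph{MFPS 2024}, ENTICS, vol.~4. arXiv:2405.19474.

\bibitem{BEM10} A.~Bucciarelli, T.~Ehrhard and G.~Manzonetto, ``Categorical models for simply typed resource calculi,'' in \emph{MFPS 2010}.

\end{thebibliography}

\end{document}
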